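# A short proof that BV needs deep inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiu proved that no shallow system is equivalent to the logic BV. We give a short, self-contained proof. The counterexample is the par of two combs, each carrying the negation of the other at its deepest point. One connectivity argument and a two-row truth table show that no shallow rule can end a proof of it. Its size is linear in the depth it defeats, whereas Tiu's examples are exponential. This also determines the necessary rule depth up to a constant factor.

## 1. Introduction

Guglielmi's logic BV [4] extends multiplicative linear logic with mix by a self-dual non-commutative connective. Its rules apply at any depth inside a formula. Tiu [8] showed that this cannot be avoided: *no shallow system is equivalent to BV.*

**Previous work.** Tiu builds counterexamples of exponential size by nesting a six-atom structure in itself along a binary tree. His proof uses Guglielmi's triangular and square properties of relation webs, an inverse square property, a nine-case analysis of a six-atom configuration, and an induction step with nine further cases and subcases.

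I know of no other proof, and later papers such as [1, 2, 5] refer to his. Two related results concern different questions. Nguyễn and Straßburger [5] show that one particular cut-free sequent calculus, due to Retoré, is incomplete for BV. Acclavio, Horne and Straßburger [1] show that their logic on graphs needs deep inference.

**What is new.** We prove Tiu's theorem, with his definition of shallow system, using a new family of counterexamples. The central step, Proposition 5, replaces both case analyses and the induction by three short paragraphs. It uses neither the triangular nor the square property. The proof, in Sections 3 and 4, relies on no outside result, not even cut elimination. The new family also improves the lower bound on rule depth from logarithmic to linear in the size of the formula, which is optimal (Section 5).

**What is borrowed.** The plan of finding a theorem whose proof can have no shallow last step is Tiu's. Lemma 2 and the obstructions in Lemma 3(b,c) also have counterparts in his paper. Lemma 1 is the standard decomposition of directed cographs [3, 4]. The truth tables come from Retoré's coherence semantics [6, 7], and the derivation of the general identity rule is standard [4]. All of these facts are proved below.

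## 2. Definitions and statement

The definitions are those of [8].

**Structures.** Structures are built from atoms $a,\bar a,b,\bar b,\dots$ and a unit $\circ$ by three connectives: *par* $[R,T]$, *copar* $(R,T)$ and *seq* $\langle R;T\rangle$. All three are associative with unit $\circ$, and par and copar are commutative. Equality of structures is taken modulo these laws. Negation is the involution given by

$$\bar\circ=\circ,\qquad \overline{[R,T]}=(\bar R,\bar T),\qquad \overline{(R,T)}=[\bar R,\bar T],\qquad \overline{\langle R;T\rangle}=\langle\bar R;\bar T\rangle .$$

We call $R$ a *substructure* of $S$ if $S=C\{R\}$ for some context $C\{\ \}$.

We view a non-unit structure as a tree in normal form. Its leaves are the atom occurrences. Every inner node has at least two children and a connective different from that of its parent. The root has depth $0$, and the *depth* of a structure is the greatest depth of a leaf.

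**BV.** We write rules as premise $\to$ conclusion. The rules of BV may be applied in any context:

$$
\begin{aligned}
&\mathsf{ai}{\downarrow}: && \circ\to[a,\bar a],\\
&\mathsf{s}: && ([R,T],R')\to[(R,R'),T],\\
&\mathsf{q}{\downarrow}: && \langle[R,T];[R',T']\rangle\to[\langle R;R'\rangle,\langle T;T'\rangle].
\end{aligned}
$$

A structure $S$ is a *theorem* of a system if $\circ\to^*S$ in that system. Two systems are *equivalent* if they have the same theorems. The general identity rule $\mathsf{i}{\downarrow}$ is $\circ\to[R,\bar R]$, again in any context.

**The order on structures.** To *erase* a leaf is to replace it by $\circ$. For distinct leaves $x,y$ of $S$, let $S|_{xy}$ be the result of erasing all other leaves. Its connective is the one at the lowest common ancestor of $x$ and $y$, and we call this the *colour* of the pair. The four possible values of $S|_{xy}$ are partially ordered by

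$$[x,y]<\langle x;y\rangle<(x,y),\qquad [x,y]<\langle y;x\rangle<(x,y).$$

Write $S\preceq T$ if $S$ and $T$ have the same leaves and $S|_{xy}\le T|_{xy}$ for all $x\ne y$.

**Shallow systems.** A *scheme* is a structure whose leaves may also be variables (possibly negated), with no variable repeated. A *shallow rule* $T_0\to S_0$ consists of two different non-unit schemes with $S_0\preceq T_0$. Its depth is the larger of their depths. Its instances are obtained by substituting structures for the variables, with no surrounding context.

A *shallow system of depth at most $d$* consists of $\mathsf{i}{\downarrow}$ and any set, possibly infinite, of shallow rules of depth at most $d$. A system is *shallow* if it has this form for some $d$.

> **Theorem.** For every $n\ge1$ there is a theorem $S_n$ of BV, with $8n$ atom occurrences, that is not provable in any shallow system of depth at most $2n$ whose theorems are all theorems of BV. In particular, no shallow system is equivalent to BV.

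## 3. Three elementary lemmas

**Lemma 1.** *Let $S$ have at least two leaves.*

*(a) The pairs having the colour of the root form a connected graph on the leaves. The remaining pairs form a disconnected graph, whose components are the leaf sets of the children of the root.*

*(b) $S$ is determined by the structures $S|_{xy}$.*

*Proof.* (a) Any two leaves under different children have the colour of the root. This gives the first claim, and shows that the remaining pairs never join different children. A child with at least two leaves is connected by its own colour, which differs from that of the root.

(b) By (a), the $S|_{xy}$ determine the connective at the root and the leaf sets of its children. For a seq they also give the order of the children. Now apply induction to the children. ∎

**Lemma 2.** *Let $T\to S$ be an instance of a shallow rule of depth at most $d$. Then $S\preceq T$, and every subtree $D$ of $S$ rooted at depth at least $d$ is a substructure of $T$.*

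*Proof.* Let the rule be $T_0\to S_0$. Call the instance of a leaf of $S_0$ a *block*, so that $S$ and $T$ consist of the same blocks. Two leaves in one block are related in both $S$ and $T$ as they are in that block. Two leaves in different blocks are related in $S$ and $T$ as the corresponding leaves are in $S_0$ and $T_0$. Hence $S\preceq T$.

Before normalisation, leaves of $S$ in different blocks meet at an inner node of $S_0$, so at depth less than $d$. Normalisation only deletes and merges nodes, and cannot increase this depth. So all leaves of $D$ lie in one block $U$. Erasing the leaves outside $U$ from $S=C\{D\}$ shows that $D$ is a substructure of $U$, and hence of $T$. ∎

Next we evaluate structures in $\{-1,0,1\}$. The unit has value $0$, negation changes sign, and $0$ is neutral for all three connectives. On nonzero arguments,

$$[u,v]=\max\{u,v\},\qquad (u,v)=\min\{u,v\},\qquad \langle u;v\rangle=u .$$

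These operations are monotone, and they satisfy the equations on structures and the laws of negation. Call a structure *valid* if no assignment to its atoms gives it the value $-1$. Erasing all occurrences of an atom and of its dual preserves validity, since it amounts to assigning them $0$.

**Lemma 3.**

*(a) Every theorem of BV is valid.*

*(b) The only valid structure with exactly the two leaves $x,\bar x$ is $[x,\bar x]$.*

*(c) If $P<Q$ are structures on two atoms $x,y$, where $y\notin\{x,\bar x\}$, then $[Q,\bar P]$ is not valid.*

*Proof.* (a) By monotonicity, it suffices to check that each premise is at most its conclusion.

- $\mathsf{ai}{\downarrow}$: we have $[u,-u]\ge0$.
- $\mathsf{s}$: if $T=0$ or $R'=0$, the two sides are equal. If $T=1$ or $R=R'=1$, the conclusion is $1$. In all remaining cases the premise is $-1$.
- $\mathsf{q}{\downarrow}$: if $R=T=0$, the two sides are equal. If $R=1$ or $T=1$, the conclusion is $1$. In all remaining cases the premise is $-1$.

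(b) In a seq or copar of $x$ and $\bar x$, give the first atom the value $-1$.

(c) Whenever $P<Q$, one row of the following table gives $P=1$ and $Q=-1$, and so $[Q,\bar P]=-1$.

| | $[x,y]$ | $\langle x;y\rangle$ | $\langle y;x\rangle$ | $(x,y)$ |
|---|:-:|:-:|:-:|:-:|
| $x=1,\ y=-1$ | $1$ | $1$ | $-1$ | $-1$ |
| $x=-1,\ y=1$ | $1$ | $-1$ | $1$ | $-1$ |

∎

## 4. Proof of the theorem

Fix $n\ge1$ and distinct positive atoms $a_k,a'_k,b_k,b'_k$ for $1\le k\le n$. Define two comb-shaped contexts by $A_0\{X\}=B_0\{X\}=X$ and

$$A_k\{X\}=\langle[A_{k-1}\{X\},a_k];a'_k\rangle,\qquad B_k\{X\}=\langle b'_k;[b_k,B_{k-1}\{X\}]\rangle .$$

Put $A=A_n\{\circ\}$ and $B=B_n\{\circ\}$. Plug the negation of each comb into the other:

$$L=A_n\{\bar B\},\qquad M=B_n\{\bar A\},\qquad S=S_n=[L,M].$$

The $8n$ atoms of $S$ are pairwise distinct, and each dual pair has one atom in $L$ and one in $M$. Seq and par alternate along each comb, so the two subtrees

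$$D=[\bar B,a_1],\qquad E=[b_1,\bar A]$$

are rooted at depth $2n$.

The idea is that a shallow rule can reach $A$ and $B$ but cannot alter their negations, and a comb cannot be strengthened while its negation stays fixed.

**Proposition 4.** *$S$ is a theorem of BV.*

*Proof.* First, $\circ\to^*[R,\bar R]$ for every $R$, by induction on $R$. Units and atoms are immediate. The following two derivations cover seq and copar, and par follows by exchanging $R$ and $\bar R$:

$$\circ\to^*\langle[U,\bar U];[V,\bar V]\rangle\to[\langle U;V\rangle,\langle\bar U;\bar V\rangle],$$

$$\circ\to^*[V,\bar V]\to^*[([U,\bar U],V),\bar V]\to[(U,V),\bar U,\bar V].$$

Next, the steps

$$\langle X;[Y,a]\rangle\to[\langle X;Y\rangle,a],\qquad \langle[b,Y];X\rangle\to[b,\langle Y;X\rangle]$$

are instances of $\mathsf q{\downarrow}$ with one unit. Applying each $n$ times pushes $X$ down a comb, giving $\langle X;A\rangle\to^*A_n\{X\}$ and $\langle B;X\rangle\to^*B_n\{X\}$. Therefore

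$$\circ\to^*\langle[\bar B,B];[A,\bar A]\rangle\to[\langle\bar B;A\rangle,\langle B;\bar A\rangle]\to^*[L,M].\qquad ∎$$

**Proposition 5.** *If $T$ is valid, $S\preceq T$, and $D$ and $E$ are substructures of $T$, then $T=S$.*

*Proof.* By Lemma 1(b), it suffices to show that $T|_{xy}=S|_{xy}$ for every pair $x,y$.

*Step 1: one atom in $L$ and one in $M$.* In $T$, par pairs join $a_1$ to every atom of $\bar B$ (inside $D$), and $b_1$ to every atom of $\bar A$ (inside $E$). By Lemma 3(b), they also join every atom to its dual. Since $b_1$ is an atom of $B$, the par pairs connect all the atoms. By Lemma 1(a), the root of $T$ is a par. The non-par pairs of $S$ connect the atoms of $L$, and also those of $M$, and they remain non-par in $T$. So the root of $T$ has exactly two children, one on the atoms of $L$ and one on those of $M$. Thus $T|_{xy}=[x,y]=S|_{xy}$.

*Step 2: both atoms in $A$.* Erase from $T$ everything except $x,y,\bar x,\bar y$. By Step 1, this leaves the valid structure $[\,T|_{xy},\,T|_{\bar x\bar y}\,]$. Since $\bar A$ is a substructure of $T$, we have

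$$T|_{\bar x\bar y}=\overline{A|_{xy}}=\overline{S|_{xy}}.$$

Lemma 3(c) now excludes $S|_{xy}<T|_{xy}$, so the two are equal.

*Step 3: the other pairs in $L$.* We may assume that $x$ is in $\bar B$, and hence in $D$, which is a substructure of both $S$ and $T$. If $y$ is also in $D$, we are done. Otherwise $y$ is in $A$, and in both $S$ and $T$ it is related to $x$ exactly as it is to $a_1$, another atom of $D$. Step 2 applies to the pair $a_1,y$.

Pairs in $M$ are treated as in Steps 2 and 3, with $B,\bar A,E,b_1$ in place of $A,\bar B,D,a_1$. ∎

**Proof of the Theorem.** By Proposition 4, $S$ is a theorem of BV. Suppose it is provable in a shallow system of depth at most $2n$ whose theorems are all theorems of BV. Let $T\to S$ be the last step of a shortest proof. Then $T\ne S$, and $T$ is valid by Lemma 3(a).

If the step is an instance of a shallow rule, Lemma 2 and Proposition 5 give $T=S$, a contradiction.

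Otherwise the step is $\mathsf i{\downarrow}$, so $S=C\{[R,\bar R]\}$ with $R\ne\circ$. Dual atoms of $S$ meet at the root, so normalisation merges this par into the root. The root has only two children, so $\{R,\bar R\}=\{L,M\}$. But $\bar L\ne M$, because the last child of the seq $\bar L$ is an atom and the last child of the seq $M$ is not. This is again a contradiction. ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

### The necessary depth is linear

Let $d(m)$ be the least depth of a shallow system that proves only theorems of BV, and proves all those with at most $m$ atom occurrences.

**Corollary.** *For $m\ge8$, we have $2\lfloor m/8\rfloor<d(m)<m$.*

*Proof.* The lower bound is the Theorem. For the upper bound, take as variable-free rules all non-trivial $\mathsf s$ and $\mathsf q{\downarrow}$ steps, context included, between structures with at most $m$ leaves. Read from conclusion to premise, these steps change only par pairs, so they are shallow rules. Their depth is less than $m$.

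The resulting system proves only theorems of BV, since $\mathsf i{\downarrow}$ is derivable in BV by the proof of Proposition 4. It proves all those with at most $m$ leaves, since the number of leaves never decreases along a BV proof. ∎

Tiu's $n$th example has $6(2^{n+1}-1)$ atom occurrences and depth $2n+3$, so his family gives only $d(m)=\Omega(\log m)$.

### Other logics

The proof needs only that the theorems of the shallow system are valid. It therefore excludes shallow systems for every logic that contains BV and has only valid theorems.

Pomset logic, which strictly contains BV [5], is such a logic. Retoré's soundness theorem [6, 7] states that the results of any two experiments of a proof net are equal or strictly coherent. This gives validity when $-1,0,1$ are read as "strictly incoherent", "equal" and "strictly coherent".

### Tiu's own examples

Our examples contain copars, and Tiu's do not. The same method handles his family, so this feature of his proof is retained. Up to indexing, his family is given by $G_0(X,Y)=[X,Y]$ and

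$$G_{k+1}(X,Y)=[\langle G_k(a,[b,X]);c\rangle,\ \langle\bar a;G_k(\bar b,[\bar c,Y])\rangle],$$

with fresh atoms $a,b,c$ at each unfolding. For $n\ge1$, the structure $G=G_n(\circ,\circ)$ is a theorem of BV, because by induction

$$
\begin{aligned}
[X,Y]&\to^*\langle[a,\bar a];[b,X,\bar b,Y];[c,\bar c]\rangle
\to^*[\langle a;[b,X];c\rangle,\langle\bar a;[\bar b,Y];\bar c\rangle]\\
&\to^*[\langle[a,b,X];c\rangle,\langle\bar a;[\bar b,\bar c,Y]\rangle]\to^*G_{k+1}(X,Y).
\end{aligned}
$$

Dual atoms of $G$ meet at the root of some $G_{k+1}$-subtree. The two children of that root are not dual, since only one of them ends in an atom. So no non-trivial $\mathsf i{\downarrow}$ step concludes $G$.

Now let $T\to G$ be an instance of a shallow rule of depth at most $2n$, with $T$ valid. We show by induction on $k$ that $T$ and $G$ agree on all pairs within each $G_k$-subtree. The $G_0$-subtrees lie at depth $2n$, so the base case is Lemma 2.

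Consider a $G_{k+1}$-subtree $[\langle P;c\rangle,\langle\bar a;Q\rangle]$, and erase from $T$ all atoms outside it. By induction, par pairs connect the atoms of $P$, and also those of $Q$. With the dual pairs on $a,b,c$, they connect all remaining atoms. As in Step 1, we obtain a par of two children $L'$ and $M'$, on the atoms of $\langle P;c\rangle$ and $\langle\bar a;Q\rangle$ respectively.

The root of $L'$ is not a par, so the atoms of $P$ lie under a single child of it. As $G\preceq T$, it follows that $L'$ is $\langle P;c\rangle$ or $(P,c)$. Likewise, $M'$ is $\langle\bar a;Q\rangle$ or $(\bar a,Q)$. Assign $0$ to all atoms other than $a,c$ and their duals.

- If $L'$ is a copar, then $a=1$, $c=-1$ gives $T$ the value $-1$.
- If $M'$ is a copar, then $a=-1$, $c=1$ gives $T$ the value $-1$.

Both are therefore seqs, which completes the induction. Hence $T=G$, and no non-trivial shallow step of depth at most $2n$ derives $G$ from a valid premise.
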